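\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{mdef}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\embeds}{\hookrightarrow}

\title[A short proof of well-posedness for KP II]
{A short proof of well-posedness for the Kadomtsev-Petviashvili II
equation and its generalisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hadac's theorem that the equation
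$(u_t-|D_x|^\al u_x+(u^2)_x)_x+u_{yy}=0$ is locally well-posed in
$H^{s_1,s_2}(\R^2)$ for $s_1>\max(1-\frac34\al,\frac14-\frac38\al)$ and
$s_2\ge0$. It covers all $\al>\frac43$ at once. The argument consists of
one convolution estimate, which comes from the Cauchy-Schwarz inequality,
and one pointwise inequality for a weight. It needs no linear Strichartz
estimate, oscillatory integral, interpolation or dyadic decomposition.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the initial value problem
\begin{equation}\label{eq:kp}
 (u_t-|D_x|^\al u_x+(u^2)_x)_x+u_{yy}=0\quad\text{in }\R^3,
 \qquad u(0)=u_0,
\end{equation}
with $\al>\frac43$ and $|D_x|=(-\partial_x^2)^{1/2}$. For $\al=2$ this is
the Kadomtsev-Petviashvili II (KP II) equation \cite{KP}, and for $\al=4$
its fifth order analogue. The data are complex valued and belong to the
space $H^{s_1,s_2}=H^{s_1,s_2}(\R^2)$ with norm
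\[
 \|u_0\|_{H^{s_1,s_2}}=\|\jb\xi^{s_1}\jb\eta^{s_2}\wh{u_0}\|_{L^2}.
\]

The low regularity theory for $\al=2$ starts with Bourgain's theorem in
$L^2$ \cite{B}. The range $s_1>-\frac13$ is due to Takaoka and Tzvetkov
\cite{TT} and to Isaza and Mej\'ia \cite{IM}, and Takaoka \cite{T} reached
$s_1>-\frac12$ under a condition on the low frequencies of $u_0$. For
$\al=4$, Isaza, L\'opez and Mej\'ia \cite{ILM} obtained $s_1>-\frac54$.
Hadac \cite{H} removed Takaoka's condition and treated all
$\frac43<\al\le6$. Later, Hadac, Herr and Koch \cite{HHK} reached the
endpoint $s_1=-\frac12$ for $\al=2$ by means of the spaces $U^p$ and $V^p$.
Yan, Li and Zhang \cite{YLZ} treated all $\al\ge4$, using the Strichartz
estimates of \cite{H}.

We give a simpler proof of the main theorem of \cite{H}. The restriction
$\al\le6$ made there will not be needed.

\begin{theorem}\label{th:main}
Suppose that $\al>\frac43$, $s_1>\max(1-\frac34\al,\frac14-\frac38\al)$
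and $s_2\ge0$, and let $B_R$ be the open ball of radius $R>0$ about $0$ in
$H^{s_1,s_2}$. There are a time $T=T(R)>0$ and a Banach space
$X_T\embeds C([-T,T];H^{s_1,s_2})$ such that \eqref{eq:kp} has a unique
solution $u\in X_T$ for each $u_0\in B_R$. The map $u_0\mapsto u$ is
analytic from $B_R$ to $X_T$.
\end{theorem}

For the KP II equation this is the whole subcritical range $s_1>-\frac12$.

\begin{rem}
Let $U(t)$ be the unitary group with symbol
$\exp(it(\xi|\xi|^\al-\eta^2/\xi))$, and let $P_n$ be the Fourier
projection onto $\{|\xi|,|\eta|\le n\}$. By a solution we mean a function
$u\in C([-T,T];H^{s_1,s_2})$ such that, for $|t|\le T$,
\begin{equation}\label{eq:sol}
 u(t)=U(t)u_0-\lim_{n\to\infty}\int_0^tU(t-t')\,
 \partial_x\big((P_nu(t'))^2\big)\,dt'\quad\text{in }H^{s_1,s_2}.
\end{equation}
In $X_T$ this amounts to the convention of \cite{H}, where the Duhamel term
is extended by continuity from smooth functions; see Section~\ref{se:proof}.
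\end{rem}

\begin{rem}
Like \cite{H}, we use Bourgain's method. The idea of combining a low
frequency weight with a sum of two spaces is taken from \cite{H}. The
simplification lies in the two steps which make up most of that paper.

First, \cite{H} uses two space-time estimates. One is the $L^4$ Strichartz
estimate, derived from an oscillatory integral bound, Stein's interpolation
theorem and a duality argument. The other is a bilinear refinement for
separated frequencies. We replace both by Theorem~\ref{th:str}, which holds
for all frequencies and reduces to a one-dimensional integral. It loses an
arbitrarily small power of the frequency, which the strict inequality for
$s_1$ absorbs.

Second, \cite{H} splits the nonlinearity into seven pieces and proves a
lemma for each. We write the norm in terms of an effective frequency
$\Lambda$, defined in \eqref{eq:m}. One computation then covers all
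interactions except two, and these take a few lines (Lemma~\ref{le:point}).

Apart from elementary analysis, the only result we quote is the standard
inequality \eqref{eq:gtv} for functions of one variable.
\end{rem}

For completeness we also derive the global result of \cite{H}.

\begin{theorem}\label{th:glob}
Suppose that $\al>\frac43$, $s_1\ge0$ and $s_2=0$. For real valued
$u_0\in H^{s_1,0}$ and any $T>0$, problem \eqref{eq:kp} has a unique
solution in $X_T$, and this solution is real valued.
\end{theorem}

We use the following notation.
\begin{itemize}
\item $\jb\xi=(1+\xi^2)^{1/2}$, and $\wh u$ is the Fourier transform of $u$
in all its variables.
\item For $\mu=(\tau,\xi,\eta)$ with $\xi\ne0$ we put
$\la=\la(\mu)=\tau-\xi|\xi|^\al+\eta^2/\xi$ and $\sigma=\jb\la$. Note that
$\la$ is odd. The null set $\{\xi=0\}$ is ignored. A subscript $j$ on a
function of $\mu$ means evaluation at $\mu_j=(\tau_j,\xi_j,\eta_j)$.
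\item If $\mu_1+\mu_2+\mu_3=0$, then
\[
 L=\min_j|\xi_j|,\qquad N=\max_j|\xi_j|,\qquad M=\max_j\sigma_j,\qquad
 \Omega=LN^\al.
\]
At least two of the numbers $|\xi_j|$ lie in $[N/2,N]$.
\item $\psi\in C_0^\infty((-2,2))$ is real valued and equal to $1$ on
$[-1,1]$, and $\psi_T=\psi(\cdot/T)$.
\item The constants in $\ls$, $\gs$ and $\sim$ depend only on $\psi$ and on
the exponents.
\end{itemize}

\section{Definition of the solution space}\label{se:space}

Let $\al,s_1,s_2$ be as in Theorem~\ref{th:main}, and put
\[
 s=\min(s_1,0),\qquad \theta=\max(s+\tfrac12,0),\qquad
 \kappa=\theta+\tfrac12-2s=\max(1-s,\tfrac12-2s).
\]
The hypotheses on $\al$ and $s_1$ say exactly that $\kappa<\frac34\al$. Fix
$0<\eps\le\frac1{16}$ with
\begin{equation}\label{eq:eps}
 \kappa+(2\al+3)\eps\le\tfrac34\al,
\end{equation}
and set $b=\frac12+\eps$ and $c=\frac12-2\eps$. Then $b+c=1-\eps$ and
$0\le\theta/\al\le\frac38\le c<b$. Define
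\begin{equation}\label{eq:m}
 \Lambda=\max\big\{\jb\xi,\ (\sigma/|\xi|)^{1/\al}\big\},\qquad
 m=\min\big\{\jb\xi^s\sigma^c,\ |\xi|^{-1/2}\Lambda^\theta\big\}.
\end{equation}
Since $\theta-\frac12\ge s$, we have
\begin{equation}\label{eq:mb}
 \jb\xi^s\le m\le\jb\xi^s\sigma^c .
\end{equation}

\begin{mdef}
Let $\omega=\jb\xi^{s_1-s}\jb\eta^{s_2}$ and
\[
 \|u\|_X=\|\omega m\sigma^b\,\wh u\|_{L^2},\qquad
 \|F\|_{\tilde X}=\|\omega m\sigma^{-c}\,\wh F\|_{L^2}.
\]
$X$ is the Hilbert space of all $u\in\mathcal S'(\R^3)$ for which $\wh u$
is a function and $\|u\|_X<\infty$. For $T>0$, $X_T$ is the space of
restrictions to $|t|\le T$ of elements of $X$, with the quotient norm.
\end{mdef}

By \eqref{eq:mb} and the Cauchy-Schwarz inequality in $\tau$, $X$ embeds
into the bounded continuous functions $\R\to H^{s_1,s_2}$. Hence $X_T$ is a
Banach space and $X_T\embeds C([-T,T];H^{s_1,s_2})$. The norm of $X$ is
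invariant under translations in time.

\begin{rem}
The reason for introducing $\Lambda$ is that two free waves with
$x$-frequencies of size $N$ produce a wave of low frequency $\xi$ only at
$\sigma\gs|\xi|N^\al$. Such a wave has $\Lambda\gs N$, so its weight
records the frequency it came from. The first entry of the minimum in
\eqref{eq:m} admits free waves without any low frequency condition. For
$-\frac12\le s_1\le0$, $X$ is the sum space of \cite{H} with a different
choice of exponents. The use of an additional power of $\sigma$ at high
modulation goes back to \cite{B}.
\end{rem}

\begin{prop}\label{pr:lin}
For $0<T\le1$, $u_0\in H^{s_1,s_2}$ and $F\in L^2(\R^3)$,
\[
 \|\psi U(t)u_0\|_X\ls\|u_0\|_{H^{s_1,s_2}},\qquad
 \Big\|\psi_T\int_0^tU(t-t')F(t')\,dt'\Big\|_X\ls T^\eps\|F\|_{\tilde X}.
\]
\end{prop}

\begin{proof}
The Fourier transform of $\psi U(t)u_0$ is a multiple of
$\wh\psi(\la)\wh{u_0}(\xi,\eta)$, so the first bound follows from
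\eqref{eq:mb}. For the second, let $Kf=\psi_T\int_0^tf(t')\,dt'$ for
$f\in L^2(\R)$. By \cite[Lemme 3.2]{G} or \cite[Lemma 2.1]{GTV},
\begin{equation}\label{eq:gtv}
 \|Kf\|_{H^\beta(\R)}\ls T^{1-\beta+\beta'}\|f\|_{H^{\beta'}(\R)}
 \quad\text{if }-\tfrac12<\beta'\le0\le\beta\le\beta'+1 .
\end{equation}
Thus the inequality
\begin{equation}\label{eq:W}
 \|W\wh{Kf}\|_{L^2_\la}\ls T^\eps\|W\jb\la^{\eps-1}\wh f\|_{L^2_\la}
\end{equation}
holds for $W=a\jb\la^\beta$ with $b\le\beta\le b+c$, uniformly in $a>0$.
If \eqref{eq:W} holds for $W_1$ and $W_2$, then it holds for their maximum,
by adding the two inequalities. It also holds for their minimum, by
splitting $\wh f$ according to which weight is smaller. For fixed $\xi$,
the weight $m\sigma^b$ is obtained in this way from three powers, with
exponents $b$, $b+\theta/\al$ and $b+c$. Apply \eqref{eq:W} with this
weight to the spatial Fourier transform of $U(-t)F(t)$ at $(\xi,\eta)$,
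multiply by $\omega$, and take the $L^2_{\xi\eta}$ norm.
\end{proof}

\section{A bilinear Strichartz estimate}\label{se:str}

\begin{theorem}\label{th:str}
Let $b>\frac12$ and $0\le q<\frac\al4$. For measurable $g_1,g_2\ge0$ on
$\R^3$,
\begin{equation}\label{eq:str}
 \|g_1*g_2\|_{L^2}\ls
 \big\||\xi|^{1/2}\sigma^bg_1\big\|_{L^2}\,
 \big\|\jb\xi^{-q}\sigma^bg_2\big\|_{L^2}.
\end{equation}
\end{theorem}

The estimates in \cite[Section 3]{H} correspond to $q=\frac\al4$. Our proof
follows the Cauchy-Schwarz method of \cite{KPV}, after a reduction to
positive $x$-frequencies. This reduction is known from the periodic theory;
see \cite{B}, \cite{ST}, and \cite[Section 2]{GPS}, where it is combined
with H\"older's inequality in a similar way. We first collect the facts we
need about the function
\[
 r(z)=1-z^{\al+1}-(1-z)^{\al+1},\qquad 0\le z\le1 .
\]
Parts (a) and (b) below are the usual resonance identity and its
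consequence.

\begin{lemma}\label{le:res}
\textup{(a)} If $\mu=\mu_1+\mu_2$, $\xi>0$ and $\xi_1=z\xi$ with $0<z<1$,
then
\begin{equation}\label{eq:res}
 \la_1+\la_2=\la+\xi^{\al+1}r(z)+\frac{(\eta_1-z\eta)^2}{z(1-z)\xi}.
\end{equation}

\textup{(b)} If $\mu_1+\mu_2+\mu_3=0$, then $M\ge\Omega/6$.

\textup{(c)} If $0<\gamma<\frac12$, then
$\displaystyle\sup_{d\in\R}\int_0^1z^{-1/2}|d+r(z)|^{-\gamma}\,dz<\infty$.
\end{lemma}

\begin{proof}
Part (a) follows by completing the square in $\eta_1$.

For (b), we permute the $\mu_j$ and change all signs if necessary, so that
$0<\xi_1\le\xi_2$. Then $N=\xi_1+\xi_2$ and $L=zN$ with $z\le\frac12$.
Since $r(z)\ge z-z^{\al+1}\ge z/2$, part (a) gives
$3M\ge\la_1+\la_2+\la_3\ge\Omega/2$.

In (c) it suffices to integrate over $(0,\frac12)$, because $r(1-z)=r(z)$.
On this interval
\[
 r'(z)=(\al+1)\big((1-z)^\al-z^\al\big)\ge(1-z)^{\al-1}(1-2z)\gs1-2z .
\]
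If $z_0$ minimises $|d+r|$ on $[0,\frac12]$, it follows that
\[
 2|d+r(z)|\ge|r(z)-r(z_0)|\gs|z-z_0|(1-z-z_0)\ge|z-z_0|(\tfrac12-z).
\]
Choose $p>2$ with $p\gamma<1$. Then $|z-z_0|^{-\gamma}$ is bounded in
$L^p(0,\frac12)$ uniformly in $z_0$, and $z^{-1/2}(\frac12-z)^{-\gamma}$
lies in $L^{p'}(0,\frac12)$. H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:str}]
We may assume that each $g_j$ lies in $L^1\cap L^2$ and is supported in one
of the half spaces $\pm\xi>0$. Replacing one $g_j$ by $g_j(-\cdot)$
conjugates its inverse Fourier transform. By Plancherel's theorem this does
not change the left side of \eqref{eq:str}. It does not change the right
side either, as the weights are even. So we may assume that both functions
are supported in $\xi>0$.

Let $\mu=\mu_1+\mu_2$ with $\xi_1,\xi_2>0$. Then
$\jb{\xi_2}^q\le\jb\xi^q$, so by the Cauchy-Schwarz inequality it is enough
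to prove
\[
 I(\mu):=\int_{0<\xi_1<\xi}\frac{d\mu_1}{\xi_1\sigma_1^{2b}\sigma_2^{2b}}
 \ls\jb\xi^{-2q}.
\]
We use the elementary bounds
\[
 \int_\R\frac{dt}{\jb t^{2b}\jb{d-t}^{2b}}\ls\jb d^{-2b},\qquad
 \int_\R\frac{dy}{\jb{d+y^2}^{2b}}
 =\int_0^\infty\frac{dt}{t^{1/2}\jb{d+t}^{2b}}\ls\jb d^{-1/2}.
\]
In the first, one of $|t|$ and $|d-t|$ is at least $|d|/2$. In the second,
either $t\ge\jb d/2$, or $t<\jb d/2$ and $\jb{d+t}\ge\jb d/2$.

Integrate in $\tau_1$ by the first bound, and then in $\eta_1$ by
\eqref{eq:res} and the second. With $\xi_1=z\xi$ this gives
\[
 I(\mu)\ls\xi^{1/2}\int_0^1z^{-1/2}\jb{\la+\xi^{\al+1}r(z)}^{-1/2}\,dz .
\]
For $\xi\le1$ the right side is bounded. For $\xi\ge1$ let
$\gamma=(2q+\frac12)/(\al+1)<\frac12$. Then
$\jb\cdot^{-1/2}\le|\cdot|^{-\gamma}$, and Lemma~\ref{le:res}(c) yields
$I(\mu)\ls\xi^{1/2-(\al+1)\gamma}=\xi^{-2q}$.
\end{proof}

\section{The main bilinear estimate}\label{se:bil}

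Let $X_0=\bigcup_nP_nX$, which is a dense subspace of $X$. If $u\in X_0$,
then $\wh u\in L^1\cap L^2$. So $\partial_x(u_1u_2)$ is a classical
expression and lies in $L^2(\R^3)$ for $u_1,u_2\in X_0$.

\begin{theorem}\label{th:bil}
For $u_1,u_2\in X_0$ we have
$\|\partial_x(u_1u_2)\|_{\tilde X}\ls\|u_1\|_X\|u_2\|_X$.
\end{theorem}

Let $q=\frac\al4-\eps$. On the set $\mu_1+\mu_2+\mu_3=0$ define
\[
 k=\frac{|\xi_3|\,m_3}{m_1m_2\,\sigma_1^b\sigma_2^b\sigma_3^c},\qquad
 k_{ij}=\frac{\jb{\xi_j}^q}{|\xi_i|^{1/2}\sigma_i^b\sigma_j^b}
 \quad(i\ne j).
\]
Here $k$ is the multiplier we have to estimate, and the $k_{ij}$ are the
multipliers controlled by Theorem~\ref{th:str}.

\begin{lemma}\label{le:point}
We have $k\ls\max_{i\ne j}k_{ij}$.
\end{lemma}

\begin{proof}
If $N\le1$, then \eqref{eq:mb} gives
$k\ls(\sigma_1\sigma_2)^{-b}\le k_{12}$.

Let $N\ge1$. Then $m_1,m_2\gs N^s$ by \eqref{eq:mb}, and $M\gs\Omega$ by
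Lemma~\ref{le:res}(b). Since $\Omega\le N^{\al+1}$, condition
\eqref{eq:eps} gives
\begin{equation}\label{eq:key}
 N^\kappa\Omega^{-c}\le L^{-1/2}N^{\kappa-\frac\al2+2(\al+1)\eps}
 \le L^{-1/2}N^q .
\end{equation}
Write $\{1,2,3\}=\{i,j,l\}$ with $\sigma_l=M$ and $|\xi_i|\le|\xi_j|$, so
that $|\xi_j|\sim N$. We have $\Lambda_3^\al\ls M/L=N^\al M/\Omega$ and
$\theta/\al\le c<b$. Therefore
\[
 m_3\ls|\xi_3|^{-1/2}N^\theta(M/\Omega)^c,\qquad
 \sigma_1^b\sigma_2^b\sigma_3^c\ge\sigma_i^b\sigma_j^bM^c .
\]
Together with \eqref{eq:key} and $\theta=\kappa+2s-\frac12$, this shows
that
\begin{equation}\label{eq:gen}
 k\ls\frac{|\xi_3|^{1/2}N^\theta\Omega^{-c}}{m_1m_2\,\sigma_i^b\sigma_j^b}
 \ls\Big(\frac{|\xi_3||\xi_i|}{LN}\Big)^{1/2}\,
 \frac{N^{2s}}{m_1m_2}\;k_{ij}.
\end{equation}
If $|\xi_3|=L$ or $|\xi_i|=L$, both factors in front of $k_{ij}$ are
bounded, and we are done.

Otherwise $|\xi_l|=L$ and $l\ne3$. By symmetry we may take $l=1$, and then
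$|\xi_2|\sim|\xi_3|\sim N$ and $\Lambda_1\ge(M/L)^{1/\al}\gs N$. If $m_1$
is the second entry of the minimum in \eqref{eq:m}, then
\[
 m_1\gs L^{-1/2}N^\theta\ge(N/L)^{1/2}N^s,
\]
and \eqref{eq:gen} again gives $k\ls k_{ij}$. If it is the first entry,
then $m_1\gs N^s\Omega^c$. In this case we use $m_3\ls N^s\sigma_3^c$,
$1-s\le\kappa$ and \eqref{eq:key} to get
\[
 k\ls\frac{N^{1-s}\Omega^{-c}}{\sigma_1^b\sigma_2^b}
 \le\frac{N^q}{L^{1/2}\sigma_1^b\sigma_2^b}\ls k_{12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bil}]
Let $f_j=\omega m\sigma^b|\wh{u_j}|$ for $j=1,2$. All weights are even, and
$\omega_3\ls\omega_1\omega_2$ because $s_1-s\ge0$ and $s_2\ge0$. By duality
it therefore suffices to show that
\begin{equation}\label{eq:tri}
 \int_{\mu_1+\mu_2+\mu_3=0}k\,f_1(\mu_1)f_2(\mu_2)f_3(\mu_3)
 \,d\mu_1\,d\mu_2\ls\|f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2}
\end{equation}
for all $f_3\ge0$. By Lemma~\ref{le:point} we may replace $k$ by one of the
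$k_{ij}$. If $l$ is the remaining index, the integral is then at most
\[
 \big\|(|\xi|^{-1/2}\sigma^{-b}f_i)*(\jb\xi^q\sigma^{-b}f_j)\big\|_{L^2}
 \|f_l\|_{L^2},
\]
and Theorem~\ref{th:str} applies.
\end{proof}

For Theorem~\ref{th:glob} we need a variant. If $s_1=\rho\ge0$ and $s_2=0$,
we write $X^\rho$ and $\tilde X^\rho$ for $X$ and $\tilde X$. In this case
$s=0$, so we can use the same $\eps$ and $m$ for all $\rho$.

\begin{cor}\label{co:tame}
For $\rho\ge0$ and $u\in\bigcup_nP_nX^\rho$ we have
$\|\partial_x(u^2)\|_{\tilde X^\rho}\ls\|u\|_{X^0}\|u\|_{X^\rho}$.
\end{cor}

\begin{proof}
Use $\jb{\xi_3}^\rho\ls\jb{\xi_1}^\rho+\jb{\xi_2}^\rho$ and \eqref{eq:tri}.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:glob}}\label{se:proof}

What remains is the usual contraction argument.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $0<T\le1$ and $u,v\in X_0$ let
\[
 \Gamma_T(u,v)=\psi_T\int_0^tU(t-t')\,\partial_x(uv)(t')\,dt'.
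\]
By Proposition~\ref{pr:lin} and Theorem~\ref{th:bil}, $\Gamma_T$ extends to
a symmetric bilinear map $X\times X\to X$, and there is a constant $C$ with
\[
 \|\psi U(t)u_0\|_X\le C\|u_0\|_{H^{s_1,s_2}},\qquad
 \|\Gamma_T(u,v)\|_X\le CT^\eps\|u\|_X\|v\|_X .
\]
We have $\Gamma_T(u,v)=\lim_n\Gamma_T(P_nu,P_nv)$ in $X$. Hence the values
of $\Gamma_T(u,v)$ on $[-T,T]$ depend only on those of $u$ and $v$ there,
and $\Gamma_T$ acts on $X_T$ with the same bound. Moreover, $u\in X_T$
satisfies \eqref{eq:sol} if and only if
\[
 u=\Phi(u):=\psi U(t)u_0-\Gamma_T(u,u)\quad\text{on }[-T,T].
\]

Choose $T\le1$ with $8C^2RT^\eps\le1$. For $u_0\in B_R$, the map $\Phi$
sends the closed ball of radius $2CR$ in $X$ to itself and has Lipschitz
constant at most $\frac12$ there. Its fixed point, restricted to $[-T,T]$,
is a solution. The iterates $\Phi^n(0)$ are continuous polynomials in $u_0$
and converge uniformly on $B_R$. As the spaces are complex, their limit is
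analytic.

To prove uniqueness, let $T>0$ be arbitrary and let $u,v\in X_T$ be
solutions with the same data. For $T'\le\min(T,1)$ we have
$u-v=-\Gamma_{T'}(u+v,u-v)$ on $[-T',T']$, so
\[
 \|u-v\|_{X_{T'}}\le C(T')^\eps\|u+v\|_{X_T}\|u-v\|_{X_{T'}} .
\]
Thus $u=v$ near $t=0$. By \eqref{eq:sol}, the translate $u(t_0+\cdot)$ is a
solution with data $u(t_0)$, and likewise for $v$. The same argument
therefore shows that $\{t\in(-T,T):u(t)=v(t)\}$ is open. This set is also
closed in $(-T,T)$, so $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:glob}]
Fix $R>0$ and $\rho\ge0$. Let $u_0\in H^{\rho,0}$ be real valued with
$\|u_0\|_{L^2}<R$, and run the iteration above in $X^0$. The iterates are
real valued. If $T$ is small in terms of $R$ and $\rho$,
Corollary~\ref{co:tame} gives
\[
 \|\Phi^{n+1}(0)\|_{X^\rho}\le C_\rho\|u_0\|_{H^{\rho,0}}
 +\tfrac12\|\Phi^n(0)\|_{X^\rho}.
\]
So the iterates are bounded in $X^\rho$, and their limit $u$ lies in
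$X^\rho$.

Take first $\rho=1$. Theorem~\ref{th:str} with $q=0$ gives
$\|v_1\partial_xv_2\|_{L^2}\ls\|v_1\|_{X^1}\|v_2\|_{X^1}$. Hence
$\partial_x((P_nu)^2)$ converges in $L^2(\R^3)$, and \eqref{eq:sol} implies
that for $|t|\le T$
\[
 \|u(t)\|_{L^2}^2-\|u_0\|_{L^2}^2
 =-2\lim_{n\to\infty}\int_0^t\!\!\int_{\R^2}
 P_nu\,\partial_x\big((P_nu)^2\big)\,dx\,dy\,dt'=0 .
\]
By continuous dependence on the data, the $L^2$ norm is conserved on
$[-T,T]$ for all real valued $u_0$ with $\|u_0\|_{L^2}<R$.

Now take $\rho=s_1$. Since the $L^2$ norm is conserved, we can continue the
solution to all times by local solutions on overlapping intervals of a
fixed length. These agree on the overlaps by uniqueness. Multiplication by
a function in $C_0^\infty(\R_t)$ is bounded on $X$, because a shift of
$\tau$ by $\tau'$ changes $m\sigma^b$ by a factor $O(\jb{\tau'})$. A
partition of unity in time thus shows that the solution lies in $X_T$ for
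every $T>0$. Uniqueness was proved above.
\end{proof}

\end{document}
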